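\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremRS}{Rival--Sands theorem for partial orders}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\isig}{\mathsf{I}\Sigma^0_2}
\newcommand{\bsig}{\mathsf{B}\Sigma^0_2}
\newcommand{\rspo}{\mathsf{RSpo}}
\newcommand{\rspocd}{\mathsf{RSpo}^{\mathsf{CD}}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cofrspo}{(0,\cof)\mbox{-}\rspo}
\newcommand{\cofrspocd}{(0,\cof)\mbox{-}\rspocd}
\newcommand{\Nb}{\mathbb{N}}
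\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\score}{score}

\title[A short route to the Rival--Sands theorem]{A short route from the ascending/descending sequence principle to the Rival--Sands theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Fiori-Carones, Marcone, Shafer, and Sold\`a, of the following theorem of Rival and Sands. \emph{In an infinite partial order of finite width there is an infinite chain $C$ such that any point comparable with one member of $C$ is comparable with infinitely many.} Over $\rca$, this theorem is equivalent to $\isig+\ads$, and its restriction to any fixed width $k\geq 3$ is equivalent to $\ads$. Our proof works directly with finite antichains. It needs no decomposition into chains, so it avoids Kierstead's effective version of Dilworth's theorem. The arguments for width $2$ also give sharper results, which answer two questions of the same authors: over $\rca$, the theorem for width $2$ is equivalent to $\sads$, and its ``cofinitely many'' version for width $2$ is equivalent to $\isig+\ads$.
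\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem provides an infinite chain in any infinite partial order of finite width, but it is silent about the points left outside the chain. Rival and Sands showed that these points can be controlled too.

\begin{TheoremRS}[\cite{RS}]
If $P$ is an infinite partial order of finite width, then there is an infinite chain $C\subseteq P$ such that any point of $P$ comparable with one member of $C$ is comparable with infinitely many.
\end{TheoremRS}

For countable $P$ they obtained ``cofinitely many'' as well. Fiori-Carones, Marcone, Shafer, and Sold\`a located the theorem in the hierarchy of reverse mathematics, in terms of the ascending/descending sequence principle $\ads$, its stable version $\sads$, and the induction scheme $\isig$. The purpose of this article is to give a simpler proof of their main result \cite[Theorem~6.6]{FMSS}. We prove the following equivalences over $\rca$ and collect them in Theorem~\ref{thm-main}.

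\begin{itemize}[itemsep=3pt]
\item For arbitrary finite width, the Rival--Sands theorem is equivalent to $\isig+\ads$.
\item For width $\leq k$, where $k\geq 3$ is standard, it is equivalent to $\ads$.
\item For width $\leq 2$, it is equivalent to $\sads$.
\item For width $\leq 2$, the ``cofinitely many'' version is equivalent to $\isig+\ads$.
\end{itemize}

Each item remains true if the order is required to come with a decomposition into the corresponding number of chains. The last two items go beyond \cite{FMSS}. There, the third is proved for unions of two chains, or over $\wkl$, and the fourth is proved over $\rca+\isig$. We thus answer \cite[Question~6.9]{FMSS} positively and \cite[Question~6.8]{FMSS} negatively.

The upper bound in \cite{FMSS} starts from Kierstead's on-line decomposition of an order of width $k$ into $(5^k-1)/4$ chains \cite{Kierstead}, which must first be carried out in $\rca$. (See \cite[Section~2.1]{LP} for a recent account of this step.) A Turing functional that builds \emph{ladders} from one chain to another is then iterated along a labeled tree, and a combinatorial lemma on such trees selects the ladders to be used. The result for $\sads$ passes through a fragment of stable Ramsey's theorem, and the ``cofinitely many'' result requires a second functional. We use none of these tools.

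Our starting point is that the theorem is easy when $P$ has no maximal element. Take a largest set of points no two of which have a common upper bound. The cone above any one of them is directed, and an ascending sequence cofinal in this cone is a solution. For general $P$, we begin with one ascending sequence and enlarge it $k+1$ times. Each round adds points that could spoil a solution, and it does so without creating maximal elements. The easy argument is then applied to the enlarged order.

Several ingredients come from earlier work. Passing from an ascending sequence to the points that spoil it is the basic move of both \cite{RS} and \cite{FMSS}. The ideas of stopping after boundedly many rounds and of allowing a solution of type $\omega+\omega$ are from \cite{FMSS}. The argument that produces a directed cone is the standard one associated with a theorem of Erd\H{o}s and Tarski \cite{ET}; see \cite[Lemma~4.2]{FM}. Our reversals use the partial orders of \cite{FMSS}, with one modification. The main new step is the choice of the enlargements in Lemmas~\ref{lem-round} and~\ref{lem-tower}. No result of \cite{RS} or \cite{FMSS} is assumed.

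Section~\ref{sec-background} lists the logical facts that we need, and Section~\ref{sec-chains} introduces the principles and two elementary lemmas. Section~\ref{sec-forward} contains the main argument. Section~\ref{sec-two} treats width $2$, and Section~\ref{sec-reverse} proves the reversals.

\section{Reverse mathematics background}\label{sec-background}

Our base theory is $\rca$, for which see \cite{Simpson}. All orders have domain contained in $\Nb$. Ascending and descending sequences are always infinite and strictly monotone. The principle $\ads$ asserts that each infinite linear order contains a sequence of one of these two kinds. A linear order is \emph{stable} if none of its points has both infinitely many predecessors and infinitely many successors, and $\sads$ is $\ads$ for stable orders \cite{HS}.

A \emph{$\Sigma^0_1$ class} is a collection of numbers defined by a $\Sigma^0_1$ formula with parameters. It need not exist as a set, and notation involving classes abbreviates statements about their defining formulas. We use the following standard facts.

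\begin{enumerate}[(F1),itemsep=3pt]
\item $\rca$ proves $\Sigma^0_1$ bounding, bounded $\Sigma^0_1$ comprehension, and the $\Sigma^0_1$ least element principle. It permits definitions by recursion and search, and it proves that each non-empty $\Sigma^0_1$ class is enumerated by a function \cite[Section~II.3]{Simpson}.

\item\label{F-extremum} Over $\rca$, the scheme $\isig$ is equivalent to $\Pi^0_2$ induction. It implies that a non-empty $\Sigma^0_2$ class of numbers has a least member, and a greatest member if it is bounded \cite[Section~I.2]{HP}. For a class bounded by a \emph{standard} number, these extrema exist by a finite case distinction, with no induction.

\item\label{F-php} Over $\rca$, the principle $\sads$ implies the bounding scheme $\bsig$ \cite{HS,CLY}. In turn, $\bsig$ is equivalent to the infinite pigeonhole principle: a coloring of an infinite set with finitely many colors is constant on an infinite subset \cite{Hirst}.
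\end{enumerate}

\section{From ascending sequences to homogeneous chains}\label{sec-chains}

We keep the terminology of \cite{FMSS}. Let $(P,\leq_P)$ be a partial order. We write $p\mid_P q$ when $p$ and $q$ are incomparable. The words \emph{above} and \emph{below} are non-strict. The order has \emph{width} $\leq k$ if it has no antichain with $k+1$ elements, which is certainly so if it is a union of $k$ chains.

\begin{Definition}
An infinite chain $C\subseteq P$ is \emph{$(0,\infty)$-homogeneous} if any $p\in P$ comparable with some member of $C$ is comparable with infinitely many. It is \emph{$(0,\cof)$-homogeneous} if any such $p$ is comparable with all but finitely many.
\begin{itemize}[itemsep=3pt]
\item $\rspo_k$ asserts the existence of a $(0,\infty)$-homogeneous chain in each infinite partial order of width $\leq k$, and $\rspocd_k$ asserts the same for orders given as a union of $k$ chains.
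\item $\rspo_{<\infty}$ and $\rspocd_{<\infty}$ assert these statements for all $k$.
\item $\cofrspo_k$ and $\cofrspocd_k$ are the versions that ask for a $(0,\cof)$-homogeneous chain.
\end{itemize}
\end{Definition}

Reversing the order changes neither the width nor the homogeneous chains.

\begin{Definition}
Let $S\subseteq P$ be a $\Sigma^0_1$ class and let $x\in P$.
\begin{itemize}[itemsep=3pt]
\item $S$ is \emph{max-less} if each member of $S$ is strictly below another member of $S$.
\item A sequence \emph{dominates} $S$ if each member of $S$ is below one of its terms.
\item $S[x]=\{q\in S: x\leq_P q\}$ is the cone of $S$ above $x$.
\item $M(S,x)$ consists of the points above $x$ that are not upper bounds of $S[x]$:
\[
M(S,x)=\{p\in P[x]:\exists q\in S[x]\ (q\nleq_P p)\}.
\]
\item For an ascending sequence $A=\la a_n:n\in\Nb\ra$, let $M(A)=\{p\in P[a_0]:\exists n\ (a_n\nleq_P p)\}$.
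\end{itemize}
\end{Definition}

These classes are all $\Sigma^0_1$. Note that $M(S,y)\subseteq M(S,x)$ whenever $x\leq_P y$, and that $M(A)\subseteq M(S,a_0)$ whenever $A$ lies in $S$. Cones of max-less classes are max-less.

\begin{Lemma}[$\rca$]\label{lem-sequence}
Let $S,R\subseteq P$ be $\Sigma^0_1$ classes with $S$ max-less. Suppose that any $s\in S$ and $r\in R$ have a common upper bound in $S$. Then each $y_0\in S$ begins an ascending sequence in $S$ that dominates $R$. In particular, taking $R=\emptyset$, each $y_0\in S$ begins an ascending sequence in $S$.
\end{Lemma}

\begin{proof}
Enumerate $R$ as $r_0,r_1,\dots$. Given $y_n\in S$, search for $y_{n+1}\in S$ with $y_n<_P y_{n+1}$ and $r_n\leq_P y_{n+1}$, dropping the second requirement if $R$ is empty. The hypotheses guarantee that each search succeeds.
\end{proof}

\begin{Lemma}[$\rca$]\label{lem-criterion}
Let $A$ and $Y$ be ascending sequences in $P$ such that $Y$ dominates $M(A)$.
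\begin{enumerate}[(1)]
\item If $y_0$ is an upper bound of $A$, then $P$ has a $(0,\infty)$-homogeneous chain.
\item If $Y=A$, then $P$ has a $(0,\cof)$-homogeneous chain.
\end{enumerate}
\end{Lemma}

\begin{proof}
Keeping the first terms, pass to subsequences that are increasing in the order of $\Nb$. This preserves the hypotheses and makes the ranges exist as sets. In both cases the union $C$ of the ranges is a chain with least element $a_0$. A point below a member of $C$ is below a tail of $Y$. A point above a member of $C$ is either above all of $A$, or else belongs to $M(A)$ and so is below a tail of $Y$. Both conclusions follow.
\end{proof}

\section{Proofs of \texorpdfstring{$\rspo_{<\infty}$ and $\rspo_k$}{RSpo}}\label{sec-forward}

Throughout this section, $P$ has width $\leq k$. We prove two results at once.
\begin{itemize}[itemsep=3pt]
\item $\rca+\isig+\ads\vdash\rspo_{<\infty}$.
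\item $\rca+\ads\vdash\rspo_k$ for each standard $k$.
\end{itemize}
Accordingly, \emph{either $k$ is arbitrary and we work in $\rca+\isig$, or $k$ is standard and we work in $\rca$}. We appeal to \ref{F-extremum} three times. Each time the class of numbers is bounded by a fixed function of $k$, so the appeal is valid in both settings.

For a $\Sigma^0_1$ class $S\subseteq P$, let $\wid S$ be the greatest size of a finite antichain in $S$. This number exists in $\rca$, and ``$\wid S\leq u$'' is $\Pi^0_1$. We use the following observation.
\begin{equation}\label{eq-width}
\text{If $S\subseteq T$ and $\wid S=\wid T$, then each $p\in T$ is comparable with a member of $S$.}
\end{equation}
Indeed, a counterexample could be added to a largest antichain of $S$.

The next lemma is the only place in this section where $\ads$ is needed.

\begin{Lemma}\label{lem-monotone}
Assume $\ads$. If $P$ is infinite, then it contains an ascending or a descending sequence.
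\end{Lemma}

\begin{proof}
Build a linear extension of $P$ by inserting the points one at a time, each immediately above the highest of its $P$-predecessors inserted so far, or at the bottom if there is none. Apply $\ads$ to this extension. After reversing $P$ if necessary, we obtain $x_0,x_1,\dots$ with $x_n\nleq_P x_m$ whenever $m<n$. Let $T_m=\{x_n:n\geq m\}$. By \ref{F-extremum}, choose $m$ so that $\wid T_m$ is least. For $n\geq m$, the classes $T_{n+1}\subseteq T_m$ have the same width. By \eqref{eq-width}, $x_n$ is comparable with a member of $T_{n+1}$, which must be strictly above $x_n$. So $T_m$ is max-less, and Lemma~\ref{lem-sequence} applies.
\end{proof}

We now enlarge a max-less class $S$ by classes of the form $M(S,e)$. The points $e$ must be high enough for $M(S,e)$ to be max-less, and there must be enough of them to reach all parts of $S$. Maximizing a single number achieves both.

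\begin{Definition}
Let $S\subseteq P$ be a $\Sigma^0_1$ class. A finite set $E\subseteq S$ is a \emph{strong antichain of $S$} if no two distinct members of $E$ have a common upper bound in $S$. For such an $E$, let
\[
\score_S(E)=\sum_{e\in E}\bigl(k+1-\wid M(S,e)\bigr).
\]
\end{Definition}

A strong antichain is an antichain. So there are at most $k$ summands, each between $1$ and $k+1$, and the score is at most $k(k+1)$. Replacing a member $e$ of a strong antichain of $S$ by a point of $S[e]$ gives another strong antichain of the same size.

\begin{Lemma}\label{lem-round}
Let $E$ be a strong antichain of $S$ with the greatest possible score.
\begin{enumerate}[(1)]
\item\label{it-maxless} $M(S,e)$ is max-less for each $e\in E$.
\item\label{it-dense} For each $x\in S$ there are $e\in E$ and $y\in S[x]$ with $e\leq_P y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For \ref{it-maxless}, let $p\in M(S,e)$, and fix $q\in S[e]$ with $q\nleq_P p$. We have $M(S,q)\subseteq M(S,e)$. These classes have the same width, since otherwise replacing $e$ by $q$ would raise the score. By \eqref{eq-width}, $p$ is comparable with some $z\in M(S,q)$. As $q\leq_P z$ and $q\nleq_P p$, we have $z\nleq_P p$. Hence $p<_P z\in M(S,e)$.

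If \ref{it-dense} failed for $x$, then adding $x$ to $E$ would give a strong antichain with a higher score.
\end{proof}

\begin{Lemma}\label{lem-tower}
Each max-less $\Sigma^0_1$ class $Q_0\subseteq P$ begins a sequence $Q_0\subseteq Q_1\subseteq\dots\subseteq Q_{k+1}$ of uniformly $\Sigma^0_1$ max-less subclasses of $P$ such that
\begin{equation}\label{eq-tower}
\text{for all $j\leq k$ and $x\in Q_j$, there is a $y\in Q_j[x]$ with $M(Q_j,y)\subseteq Q_{j+1}$.}
\end{equation}
\end{Lemma}

\begin{proof}
Any sequence $\vec E=\la E_0,\dots,E_k\ra$ of finite subsets of $P$ determines classes
\[
Q_{j+1}=Q_j\cup\bigcup_{e\in E_j}M(Q_j,e)\qquad(j\leq k).
\]
These are $\Sigma^0_1$ uniformly in $j$ and $\vec E$. Explicitly, $p\in Q_j$ means that there is a sequence $p_0,\dots,p_j=p$ with $p_0\in Q_0$ such that, for each $i<j$, either $p_{i+1}=p_i$, or $p_i\nleq_P p_{i+1}$ and some $e\in E_i$ is below both points.

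Call $\vec E$ \emph{admissible} if each $E_j$ is a strong antichain of $Q_j$. The sequence of empty sets is admissible. The \emph{value} of an admissible $\vec E$ is the number whose digits in base $b=k(k+1)+1$ are its scores:
\[
\sum_{j\leq k}b^{k-j}\score_{Q_j}(E_j)<b^{k+1}.
\]
The statement ``some admissible sequence has value $\geq v$'' is $\Sigma^0_2$. Indeed, it says that there exist $\vec E$ and a finite array of numbers $u_{j,e}\leq k$, with $\sum_{j\leq k}b^{k-j}\sum_{e\in E_j}(k+1-u_{j,e})\geq v$, such that for all $j\leq k$:
\begin{itemize}
\item $E_j\subseteq Q_j$, which is $\Sigma^0_1$;
\item no point of $Q_j$ is above two distinct members of $E_j$, which is $\Pi^0_1$;
\item $\wid M(Q_j,e)\leq u_{j,e}$ for all $e\in E_j$, which is $\Pi^0_1$.
\end{itemize}
So by \ref{F-extremum} we may fix an admissible $\vec E$ of greatest value.

Each $E_j$ has the greatest possible score in $Q_j$. Otherwise, replace $E_j$ by a strong antichain with a higher score, and replace all later sets by $\emptyset$. This leaves $Q_0,\dots,Q_j$ unchanged and gives an admissible sequence of greater value. Thus Lemma~\ref{lem-round} applies to each $E_j$. By item~\ref{it-maxless}, each $Q_j$ is a union of max-less classes, so it is max-less. Item~\ref{it-dense} gives \eqref{eq-tower}, because $e\leq_P y$ implies $M(Q_j,y)\subseteq M(Q_j,e)$.
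\end{proof}

\begin{Theorem}\label{thm-core}
If $P$ contains an ascending or a descending sequence, then it has a $(0,\infty)$-homogeneous chain.
\end{Theorem}

\begin{proof}
By symmetry, assume that there is an ascending sequence. Apply Lemma~\ref{lem-tower} with its range as $Q_0$, and write $Q=Q_{k+1}$. Consider the following $\Sigma^0_2$ property of $j\leq k+1$:
\begin{center}
$Q$ has a strong antichain with $j+1$ elements, one of which belongs to $Q_j$.
\end{center}
It holds for $j=0$. By \ref{F-extremum}, take the greatest such $j$, and fix a witnessing strong antichain with a member $x\in Q_j$. The bound on the width gives $j+1\leq k$.

Let $R=Q_{j+1}[x]$. Any $r\in R$ and $q\in Q[x]$ have a common upper bound in $Q$, and hence in $Q[x]$. Otherwise, replacing $x$ by the two points $r$ and $q$ would show that $j+1$ has the property. So Lemma~\ref{lem-sequence} gives the following.
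\begin{equation}\label{eq-dominate}
\text{Each $y_0\in Q[x]$ begins an ascending sequence $Y$ in $Q$ that dominates $R$.}
\end{equation}
By \eqref{eq-tower}, choose $a_0\in Q_j[x]$ with $M(Q_j,a_0)\subseteq Q_{j+1}$. Let $A$ be any ascending sequence in $Q_j$ that begins with $a_0$. Then $M(A)\subseteq R$.

Suppose first that $A$ has an upper bound $y_0\in Q$. The sequence $Y$ given by \eqref{eq-dominate} dominates $M(A)$, so Lemma~\ref{lem-criterion}(1) applies.

Suppose instead that $A$ has no upper bound in $Q$. Then $Q[a_0]\subseteq M(A)\subseteq R$. By \eqref{eq-tower} for $j+1$, choose $y_0\in Q_{j+1}[a_0]$ with $M(Q_{j+1},y_0)\subseteq Q$, and take $Y$ from \eqref{eq-dominate}. The terms of $Y$ lie in $Q[a_0]\subseteq Q_{j+1}$, so
\[
M(Y)\subseteq M(Q_{j+1},y_0)\subseteq Q[a_0]\subseteq R.
\]
Thus $Y$ dominates $M(Y)$, and Lemma~\ref{lem-criterion}(2) applies.
\end{proof}

Combining Lemma~\ref{lem-monotone} with Theorem~\ref{thm-core} gives the two upper bounds.

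\begin{Corollary}\label{cor-forward}
$\rca+\isig+\ads\vdash\rspo_{<\infty}$, and $\rca+\ads\vdash\rspo_k$ for each standard $k$.
\end{Corollary}

\section{Proofs of \texorpdfstring{$\rspo_2$ and $\cofrspo_2$}{RSpo\_2 and (0,cof)-RSpo\_2}}\label{sec-two}

Let $P$ be an infinite partial order of width $\leq 2$. For $p\in P$, the set $I(p)=\{q\in P:q\mid_P p\}$ is a chain. It is also \emph{convex}: by transitivity, a point lying between two members of $I(p)$ belongs to $I(p)$.

As in \cite[Theorem~5.9]{FMSS}, one case of the next proof joins a lower part of one chain to an upper part of another.

\begin{Theorem}\label{thm-sads}
$\rca+\sads\vdash\rspo_2$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm-core} for $k=2$, we may assume that $P$ has no ascending or descending sequence. By $\sads$, no infinite chain in $P$ is stable. By \ref{F-php}, we may use $\bsig$.

Suppose that every $I(p)$ is finite. By $\bsig$, given finitely many points of $P$, all but finitely many points are comparable with each of them. We can therefore build an infinite chain by recursion, choosing its members in increasing order of $\Nb$. Each point of $P$ is comparable with all but finitely many members of this chain.

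So assume that $D=I(p)$ is infinite for some $p$. Since $D$ is not stable, some $x\in D$ has infinitely many members of $D$ on each side. Repeating this in $D[x]$ gives $y\in D[x]$ such that the three sets
\[
D^-=\{d\in D:d\leq_P x\},\qquad J=\{d\in D:x\leq_P d\leq_P y\},\qquad D^+=\{d\in D:y\leq_P d\}
\]
are infinite. Let
\[
G=\{q\in I(y):x\leq_P q\}\qquad\text{and}\qquad G'=\{q\in I(x):q\leq_P y\}.
\]

Suppose that $G$ is infinite. The set $D^-\cup G$ is a chain, since $D^-$ and $G$ are chains lying below and above $x$ respectively. Each $q\in G$ is comparable with $p$, because both lie in $I(y)$. Also $q\nleq_P p$, because $x\nleq_P p$. So $p$ is below all of $G$. Now let $r\in P$. If $r\in I(p)$, then $r$ is comparable with all of $D^-$. If $r\in I(y)$, then $r$ is comparable with all of $G$. Otherwise $r$ is comparable with both $p$ and $y$. As $p\mid_P y$, it is above both or below both, and so it is above all of $D^-$ or below all of $G$. Hence $D^-\cup G$ is $(0,\infty)$-homogeneous. Dually, if $G'$ is infinite, then $G'\cup D^+$ is $(0,\infty)$-homogeneous.

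Finally, suppose that $G\cup G'$ is finite. Color each $d\in J$ by the set of members of $G\cup G'$ comparable with $d$, and let $H\subseteq J$ be infinite and monochromatic. We show that a point $r$ comparable with some $h\in H$ is comparable with all of $H$. For $r\in G\cup G'$, this holds by the choice of $H$. Otherwise, assume by symmetry that $h\leq_P r$. Then $x\leq_P r$ and $r\notin G$, so $r$ is comparable with $y$. If $y\leq_P r$, then $r$ is above all of $H$. If $r\leq_P y$, then $r$ belongs to the chain $D\supseteq H$ by convexity.
\end{proof}

The next proof follows the plan of \cite[Theorem~5.11]{FMSS}, which is to iterate until the first failure. Here the operation being iterated is just the passage to non-upper bounds.

\begin{Theorem}\label{thm-cof}
$\rca+\isig+\ads\vdash\cofrspo_2$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem-criterion}(2), it suffices to find an ascending sequence $Y$ that dominates $M(Y)$. By Lemma~\ref{lem-monotone} and symmetry, we may assume that $P$ has an ascending sequence. Let $B_0$ be its range, and let
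\[
B_{j+1}=B_j\cup\{p\in P:\exists q\in B_j\ (q\nleq_P p)\},\qquad B=\bigcup_{j\in\Nb}B_j.
\]
As in Lemma~\ref{lem-tower}, these classes are uniformly $\Sigma^0_1$. We will either finish at once or find $\Sigma^0_1$ classes $S\subseteq T$ and points $x\in S$, $t\in T$ such that
\begin{itemize}
\item $S$ is max-less, and every point outside $T$ is an upper bound of $S$;
\item $x$ and $t$ have no common upper bound in $T$.
\end{itemize}

Suppose that every $B_j$ is max-less. Then $B$ is max-less, and every point outside $B$ is an upper bound of $B$. If any two members of $B$ have a common upper bound in $B$, then Lemma~\ref{lem-sequence} gives an ascending $Y$ in $B$ that dominates $B\supseteq M(Y)$, and we are done. If not, take $S=T=B$, and let $x$ and $t$ be two members with no such bound.

Otherwise, by \ref{F-extremum} there is a least $j$ such that $B_{j+1}$ has a maximal element $t$. Take $S=B_j$ and $T=B_{j+1}$. As $S$ is max-less, $t\notin S$, so there is an $x\in S$ with $x\nleq_P t$. By the maximality of $t$, the points $x$ and $t$ have no common upper bound in $T$.

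Now no $z\in T[x]$ is comparable with $t$, since the greater of $z$ and $t$ would be a common upper bound of $x$ and $t$ in $T$. So $T[x]$ is contained in the chain $I(t)$. Let $Y$ be any ascending sequence in $S$ that begins with $x$. Each $p\in M(Y)$ lies in $T[x]$, so it is comparable with every term of $Y$. It is not above all of them, so it is below one.
\end{proof}

\section{Reversals and the main equivalences}\label{sec-reverse}

The partial orders below are those of \cite[Lemmas~6.1--6.4]{FMSS}, except for the order $\leq_2$ in Lemma~\ref{lem-induction}. Products are ordered coordinatewise.

\begin{Lemma}\label{lem-ads}
Over $\rca$, the principle $\rspocd_2$ implies $\sads$, and each of $\rspocd_3$ and $\cofrspocd_2$ implies $\ads$.
\end{Lemma}

\begin{proof}
Let $L$ be an infinite linear order with no ascending or descending sequence. By Lemma~\ref{lem-sequence} and its dual, every non-empty subset of $L$ has a maximum and a minimum. The product $L\times\{0,1\}$, where $0<1$, is a union of two chains. Suppose that it has a $(0,\infty)$-homogeneous chain $C$, and put $C_i=\{\ell\in L:\la\ell,i\ra\in C\}$.

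We claim that $C_0$ and $C_1$ are both infinite and that $C$ is not $(0,\cof)$-homogeneous. By symmetry, assume that $C_0$ is infinite, and let $m=\min C_0$. The point $\la m,1\ra$ is comparable with exactly one member of $C_0\times\{0\}$. So $C$ is not $(0,\cof)$-homogeneous, and $(0,\infty)$-homogeneity forces $C_1$ to be infinite.

The claim shows that $\cofrspocd_2$ rules out the existence of $L$. Next, since $C$ is a chain, all of $C_0$ is below all of $C_1$ in $L$. So $\max C_0$ has infinitely many predecessors and infinitely many successors. Thus $\rspocd_2$ implies that $L$ is not stable.

Finally, let $V=\{0,0',1\}$, where $0$ and $0'$ are incomparable and below $1$. Then $L\times V$ is a union of three chains. Suppose that it has a $(0,\infty)$-homogeneous chain $C$. This chain cannot meet both $L\times\{0\}$ and $L\times\{0'\}$, so by symmetry it lies in $L\times\{0,1\}$, where it is still homogeneous. By the claim, $C_1$ is non-empty. But then $\la\max C_1,0'\ra$ is comparable with exactly one member of $C$, a contradiction. So $\rspocd_3$ also rules out the existence of $L$.
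\end{proof}

\begin{Lemma}\label{lem-induction}
Over $\rca$, each of $\rspocd_{<\infty}$ and $\cofrspocd_2$ implies $\isig$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem-ads} and \ref{F-php}, either principle gives the infinite pigeonhole principle. Suppose that induction fails for a $\Pi^0_2$ formula $\theta(i)\equiv\forall u\,\exists v\,\varphi(i,u,v)$, where $\varphi$ is bounded. That is, $\theta(0)$ holds, $\theta(i)$ always implies $\theta(i+1)$, and $\theta(n)$ fails for some $n$. Let $\lambda(i,s)$ be the greatest $w\leq s$ such that $\forall u<w\ \exists v<s\ \varphi(i,u,v)$. This function is non-decreasing in $s$, and it is unbounded in $s$ exactly when $\theta(i)$ holds. Let
\[
P=\{\la i,s\ra: i\leq n\text{ and }\lambda(i,s)<\lambda(i,s+1)\},
\]
and call $i$ the \emph{level} of $\la i,s\ra$. For $i\leq n$, level $i$ is infinite exactly when $\theta(i)$ holds. In particular, $P$ is infinite. Define two relations on $P$ by
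\begin{align*}
\la i,s\ra\leq_1\la j,t\ra&\iff i\leq j\text{ and }s\leq t,\\
\la i,s\ra\leq_2\la j,t\ra&\iff \la i,s\ra\leq_1\la j,t\ra\text{ or }i+2\leq j.
\end{align*}
Both are partial orders. (Levels never decrease along $\leq_2$, so if one of two consecutive steps gains two levels, then so does their composite.) The levels split $\leq_1$ into $n+1$ chains. The even levels and the odd levels split $\leq_2$ into two chains.

Let $C$ be an infinite chain in either order. Some level $i$ contains infinitely many members of $C$. Then $\theta(i)$ holds, so $i<n$ and level $i+1$ is infinite too. Choose $\la i,s\ra\in C$ and $r=\la i+1,t\ra\in P$ with $s\leq t$. In both orders, $r$ is above $\la i,s\ra$ and is incomparable with each $\la i,s'\ra$ with $s'>t$. So $C$ is not $(0,\cof)$-homogeneous, and $\cofrspocd_2$ fails for $\leq_2$.

Now let $C$ be a chain for $\leq_1$. A point of level greater than $i$ is incomparable with all but finitely many points of level $i$, so $C$ contains no such point. Hence the members of $C$ comparable with $r$ all have the form $\la i',s'\ra$ with $i'\leq i$ and $s'\leq t$. There are finitely many of these, so $C$ is not $(0,\infty)$-homogeneous, and $\rspocd_{<\infty}$ fails for $\leq_1$.
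\end{proof}

We can now assemble the main theorem.

\begin{Theorem}\label{thm-main}
In each item, the three statements are equivalent over $\rca$.
\begin{enumerate}[(1),itemsep=3pt]
\item $\rspo_{<\infty}$, $\rspocd_{<\infty}$, and $\isig+\ads$.
\item $\rspo_k$, $\rspocd_k$, and $\ads$, for any standard $k\geq 3$.
\item $\rspo_2$, $\rspocd_2$, and $\sads$.
\item $\cofrspo_2$, $\cofrspocd_2$, and $\isig+\ads$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first statement implies the second because a union of $k$ chains has width $\leq k$. The second implies the third by Lemmas~\ref{lem-ads} and~\ref{lem-induction}. The third implies the first by Corollary~\ref{cor-forward} for items (1) and (2), by Theorem~\ref{thm-sads} for item (3), and by Theorem~\ref{thm-cof} for item (4).
\end{proof}

This contains all five parts of \cite[Theorem~6.6]{FMSS}. Its first two parts are items (1) and (2). Its third and fourth parts, the latter stated over $\wkl$, follow from item (3). Its fifth part, stated over $\rca+\isig$, follows from item (4).

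For larger widths, item (4) gives a lower bound for the ``cofinitely many'' version. We have no matching upper bound, since the first case in the proof of Theorem~\ref{thm-core} produces a chain of type $\omega+\omega$. The following form of \cite[Question~6.7]{FMSS} therefore remains open.

\begin{Question}
Does $\rca+\isig+\ads$ prove $\cofrspo_k$ for each standard $k\geq 3$? Does it prove $\forall k\ \cofrspo_k$?
\end{Question}

\end{document}
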